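\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypo}{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\gn}{\mathfrak n}
\DeclareMathOperator{\Card}{Card}

\title[Central and local limit theorems for rotations]{Rotations and BV functions: a criterion for the CLT, its optimal rate, and a local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi_n$ be the ergodic sums of a centered function of bounded variation over an irrational rotation with partial quotients $a_k$. When $a_k=O(k^p)$ with $p<1/8$, and under a condition on $\varphi$, Conze and Le Borgne proved a central limit theorem for $\varphi_n$ along a set of times of density 1, with any rate exponent below $(1-8p)/12$. We show that the right range is $p<1/2$, that the optimal exponent is $\min(1/2,1-2p)$, and that a local limit theorem holds in the whole range. For rotations of bounded type we only need that $\varphi$ is not an $L^2$ coboundary, and in the non-arithmetic case the error is $o(1/\|\varphi_n\|_2)$. For every irrational rotation we also give a necessary and sufficient condition for asymptotic normality. For step functions it is an explicit Lindeberg condition.
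\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Gaussian limits for ergodic sums usually come from mixing, a property which an irrational rotation $R:x\mapsto x+\alpha$ of $\T=\R/\Z$ lacks. For a centered function $\varphi$ of bounded variation (BV), the sums $\varphi_n(x)=\sum_{j=0}^{n-1}\varphi(x+j\alpha)$ even stay bounded along the denominators $q_k$ of $\alpha$. The most one can hope for is therefore a central limit theorem (CLT) along a large set of times $n$.

Theorems along special subsequences are due to Huveneers \cite{Hu} and to Conze, Isola and Le Borgne \cite{CIL}. Sets of density 1 were reached by Conze and Le Borgne \cite{CL}. Put $\sigma_n=\|\varphi_n\|_2$, define $m(n)$ by $q_{m(n)}\le n<q_{m(n)+1}$, and let $d_n$ be the Kolmogorov distance between the law of $\varphi_n/\sigma_n$ and $\cN(0,1)$. With $a_k$ the partial quotients of $\alpha$, the assumptions of \cite{CL} are
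\begin{gather}
a_k=O(k^p), \tag{A$_p$}\label{Ap}\\
\liminf_{N}\frac1N\Card\{k\le N:\ a_{k+1}q_k|\hat\varphi(q_k)|\ge\eta\}>0\quad\text{for some }\eta>0. \tag{B}\label{B}
\end{gather}
For $p<1/8$, their main theorem gives $d_n\le C_\delta\, m(n)^{-(1-8p)/12+\delta}$ on a set of density 1. We improve this theorem in three ways.

First, we determine when the CLT holds. Theorem \ref{crit} is a necessary and sufficient condition for every $\alpha$, every BV function and every sequence of times with $\sigma_n\to\infty$. For step functions, the CLT along a set of density 1 is equivalent to one explicit Lindeberg condition (Theorem \ref{dens}).

Second, we prove a local limit theorem along a set of density 1 (Theorem \ref{main}). Its only hypothesis is that the partial quotients are negligible compared with the typical size of $\sigma_n$. This covers \eqref{Ap} and \eqref{B} for all $p<1/2$. For $\alpha$ of bounded type, it just says that $\varphi$ is not an $L^2$ coboundary. For $\varphi(x)=\{x\}-\frac12$ and any $\alpha$, it is necessary even for the CLT.

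Third, we find the optimal exponent. Under \eqref{Ap} and \eqref{B} with $p<1/2$, for any sequence $\omega_n\to\infty$,
\[
d_n\le C\,m(n)^{-1/2}+\omega_n\,m(n)^{-(1-2p)}
\]
on a set of density 1, and neither exponent can be improved (Corollary \ref{rate}). A bound of Berry--Esseen type, namely the largest increment divided by $\sigma_n$, would only give the exponent $\frac12-p$. The gain comes from a cancellation in the third moment for most $n$, together with the control of the characteristic function at frequencies of order 1. For $\alpha$ of bounded type we obtain $d_n=o(1/\sigma_n)$ in the non-arithmetic case, and the exact asymptotics of $d_n$ for intervals.

We decompose $\varphi_n$ into martingale increments along the towers of the rotation. These towers were used by Bromberg and Ulcigrai \cite{BU} to extend the temporal CLT of Beck \cite{Be}, in which $x$ is fixed and $n$ is random. In that setting, Dolgopyat and Sarig \cite{DS} proved a local limit theorem for the interval $[0,\frac12)$ and $\alpha$ of bounded type. Approximation by $1/q_k$-periodic functions is used in \cite{CIL}. From Dolgopyat and Hafouta \cite{DH1,DH2} we borrow three ideas: blocks of comparable variance, contracting blocks, and the passage from the supremum of a characteristic function to its integral. The local limit theorem of \cite{DH2} concerns one sequence of uniformly H\"older functions over expanding maps of bounded degree. Our increments are discontinuous, are not uniformly bounded, and all change with $n$.

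Section \ref{sec1} deals with the second and third moments. The theorems are stated in Section \ref{sec2} and deduced from four propositions, which are proved in Sections \ref{sec3} and \ref{sec4}. The lower bounds are in the Appendix. Our exceptional sets are only shown to have density 0; we do not recover the power saving obtained in \cite{CL} for quadratic $\alpha$.

\section{Variance and third moment of the ergodic sums}\label{sec1}

{\bf Notation.} Integrals over $\T$ are taken with respect to Lebesgue measure $\mu$. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$, and $V(f)$ for the total variation of $f$ on $\T$. Let $\cC$ be the space of real centered right-continuous BV functions. We fix a nonzero $\varphi\in\cC$ and put $\Phi_n(t)=\int e^{it\varphi_n}$. In all auxiliary statements and proofs we normalise $V(\varphi)\le\frac12$. The positive constants $C,c$ are absolute unless otherwise stated.

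A sequence tends to 0 \emph{in density} if, for each $\eps>0$, it exceeds $\eps$ in modulus only on a set of density 0. Countably many such sequences tend to 0 along a common set of density 1.

\subsection{Reminders on continued fractions}

Let $p_k/q_k$ be the convergents of $\alpha\in(0,1)$, with $q_{-1}=0$ and $q_0=1$. Put $\theta_k=q_k\alpha-p_k$, $\eta_k=|\theta_k|$ and $A_k=\max_{j\le k}a_j$. The signs of the $\theta_k$ alternate, and (see \cite{Kh})
\begin{equation}\label{cf}
\begin{gathered}
\frac1{2q_{k+1}}<\eta_k<\frac1{q_{k+1}},\qquad \frac1{3a_{k+1}}\le q_k\eta_k\le\frac1{a_{k+1}},\qquad q_{k+2}\ge2q_k,\\
\|r\alpha\|\ge\eta_{k}\quad\text{for }0<|r|<q_{k+1}.
\end{gathered}
\end{equation}
The Denjoy--Koksma inequality states that $|f_{q_k}-q_k\int f|\le V(f)$, where $f_n$ denotes the ergodic sums of a BV function $f$.

When $r$ runs through $q_k$ consecutive integers, the points $r\alpha$ are $1/(2q_k)$-separated. So for $b>1$ the sum of $\min(q_k,\|r\alpha\|^{-1})^b$ over these $r$ is at most $C_bq_k^b$. If $f\in\cC$ and $V(f)\le1$, then $|\hat f_n(r)|\le|r|^{-1}\min(n,\|r\alpha\|^{-1})$. Hence
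\begin{equation}\label{tail}
\sum_{0<|r|<q_k}\|r\alpha\|^{-2}\le Cq_k^2,\qquad
\Big(\sum_{|r|\ge q_k/2}|\hat f_n(r)|^b\Big)^{1/b}\le C_b\max\Big(1,\frac n{q_k}\Big).
\end{equation}
If $g$ is a trigonometric polynomial of degree less than $q_m$, then $V(|g|^2)\le4\pi q_m\|g\|_2^2$. The Denjoy--Koksma inequality then gives
\begin{equation}\label{sample}
\frac1N\sum_{n=1}^N|g(n\alpha)|^2\le C\|g\|_2^2\qquad(N\ge q_m).
\end{equation}

\begin{rem}\label{levels}
If, for all large $N$, a set of integers has at most $\eps N$ points in $[q_{m(N)},N]$, then its upper density is at most $5\eps$. Indeed $\sum_{k\le m}q_k\le4q_m$.
\end{rem}

\subsection{The variance for most $n$}

For $r\ne0$, $j\le k$ and $u\in\T$, let
\begin{gather*}
w_r=\frac{|\hat\varphi(r)|^2}{2\sin^2\pi r\alpha},\qquad s_m^2=\sum_{0<|r|<q_m}w_r,\\
\Omega_{j,k}(u)=\sum_{q_j\le|r|<q_k}w_r(1-\cos2\pi ru).
\end{gather*}
The sequence $(s_m)$ is bounded if and only if $\varphi=G\circ R-G$ with $G\in L^2$. Since $\sigma_n^2=\sum_rw_r(1-\cos2\pi rn\alpha)$, \eqref{tail} gives
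\begin{equation}\label{var}
\sigma_n^2=\Omega_{0,m}(n\alpha)+O(1)\le2s_m^2+C\qquad(n\le q_m).
\end{equation}

For $f\in\cC$, let $\Pi_kf$ be the centered, $1/q_k$-periodic, Lipschitz function with
\[
(\Pi_kf)'(x)=\frac1{\theta_k}\sum_{j=0}^{q_k-1}f\Big(x+\frac j{q_k}\Big).
\]
The sum is at most $V(f)$ in modulus, and $\alpha\equiv\theta_k/q_k$ modulo $1/q_k$. So, if $V(f)\le1$,
\begin{equation}\label{Pi}
|(\Pi_kf)'|\le\frac1{\eta_k},\qquad\|\Pi_kf\|_\infty\le3a_{k+1},\qquad|\Pi_kf\circ R^j-\Pi_kf|\le\frac{|j|}{q_k}.
\end{equation}
We put
\[
P_k(x)=\Pi_k\varphi(x)=\sum_{l\ne0}\frac{\hat\varphi(lq_k)}{2\pi il\theta_k}\,e(lq_kx).
\]

\begin{lem}\label{incr}
For $k\ge1$,
\[
c\,a_{k+1}^2q_k^2|\hat\varphi(q_k)|^2\le s_{k+1}^2-s_k^2\le C(1+\|P_k\|_2^2)\le Ca_{k+1}^2.
\]
The upper bounds also hold for $k=0$.
\end{lem}

\begin{proof}
The lower bound is the term $r=q_k$. The terms with $q_{k+1}/2\le r<q_{k+1}$ contribute $O(1)$ by \eqref{tail}. For $q_k\le r<q_{k+1}/2$ we have $|r\alpha-rp_k/q_k|<1/(2q_k)$. If $q_k\nmid r$, it follows that $\|r\alpha\|\ge\frac12\|rp_k/q_k\|$, so those $r$ which lie in $(lq_k,(l+1)q_k)$ contribute $O(l^{-2})$. If $r=lq_k$, then $\|r\alpha\|=l\eta_k$ and $w_r\le C|\hat P_k(r)|^2$.
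\end{proof}

\begin{prop}\label{typvar}
If $s_m\to\infty$, then $1/\sigma_n\to0$ in density. If moreover $s_{m+1}/s_m\to1$, then $\sigma_n/s_{m(n)}\to1$ in density.
\end{prop}

\begin{proof}
The polynomial $\sum_{0<|r|\le K}\min(w_r,1)(1-\cos2\pi ru)$ has a mean $M$ which tends to infinity with $K$, and its variance is at most $M$. Its value at $n\alpha$ is at most $\sigma_n^2$. By \eqref{sample}, the set $\{n:\sigma_n^2<M/2\}$ has upper density at most $C/M$.

Under the second assumption, \eqref{var} gives $\sigma_n^2=\Omega_{0,m}(n\alpha)+o(s_m^2)$ for $m=m(n)$. Moreover
\[
\|\Omega_{0,m}-s_m^2\|_2^2=\sum_{0<|r|<q_m}w_r^2\le s_m^2\max_{k<m}(s_{k+1}^2-s_k^2)=o(s_m^4).
\]
We conclude by \eqref{sample} and Remark \ref{levels}.
\end{proof}

\subsection{The third moment for most $n$}

\begin{lem}\label{conv}
For $0<|r|<q_m$,
\[
\sum_{\substack{l+l'=r\\0<|l|,|l'|<q_m}}\frac1{|l|\,\|l\alpha\|\,|l'|\,\|l'\alpha\|}\le CA_m^2.
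\]
\end{lem}

\begin{proof}
Let $A=3A_m$, so that $|l|\,\|l\alpha\|\ge1/A$ for $0<|l|<q_m$. For $a,b\in\Z$ put
\[
X=2^a|r|,\quad X'=2^{a_+}|r|,\quad Y=2^b\|r\alpha\|,\quad Y'=2^{b_+}\|r\alpha\|,
\]
and $x=AXY'$, $y=AX'Y$. Consider the class of pairs $(l,l')$ with $\min(|l|,|l'|)\in[X,2X)$ and $\min(\|l\alpha\|,\|l'\alpha\|)\in[Y,2Y)$. By the triangle inequality, the corresponding maxima are comparable to $X'$ and $Y'$. So the class is empty unless $x,y\ge c$, and each of its terms is at most $CA^2/(xy)$.

In this class, $l$ is within $2X$ of $0$ or $r$, and $l\alpha$ is within $2Y$ of $0$ or $r\alpha$. Two distinct values $l_1,l_2$ of the same sign with $|l_1-l_2|<4X$ satisfy $\|(l_1-l_2)\alpha\|\ge1/(4AX)$. The class therefore has at most $C(1+AXY)\le C\sqrt{xy}$ elements.

It remains to bound the sum of $(xy)^{-1/2}$ over the $(a,b)$ with $x,y\ge c$. We have $x=\nu2^{a+b_+}$ and $y=\nu2^{a_++b}$, where $\nu=A|r|\,\|r\alpha\|\ge1$. On each quadrant of $\Z^2$ the sum is thus dominated by a convergent double geometric series, uniformly in $\nu$.
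\end{proof}

\begin{prop}\label{third}
For $N\ge q_1$ and $m=m(N)$,
\[
\frac1N\sum_{n=1}^N\Big|\int\varphi_n^3\Big|\le CA_{m+1}^2(s_m+A_{m+1}).
\]
\end{prop}

\begin{proof}
Split $\varphi_n=L_0+L_1+L_2$ according to the frequencies $|r|<q_m/2$, $q_m/2\le|r|<q_m$ and $|r|\ge q_m$. Then $\|L_0\|_2\le\sqrt2s_m$ and $\int L_0^2L_2=0$. By \eqref{tail} and the Hausdorff--Young inequality, $\|L_1\|_4$ and $\|L_2\|_4$ are at most $Ca_{m+1}$. Hence
\[
\int\varphi_n^3=\int(L_0+L_1)^3+O(a_{m+1}^2s_m+a_{m+1}^3).
\]
Let $G(x)=\sum_{0<|r|<q_m}\hat\varphi(r)e(rx)/(e(r\alpha)-1)$. Then $L_0+L_1=G(\cdot+n\alpha)-G$, so the integral on the right equals $g(n\alpha)$, where
\[
g(u)=3\int G(x+u)G(x)^2dx-3\int G(x+u)^2G(x)\,dx.
\]
By Lemma \ref{conv}, $|\hat g(r)|\le6|\hat G(r)|\,|\widehat{G^2}(r)|\le CA_m^2|\hat G(r)|$ for all $r$. Thus $\|g\|_2\le CA_m^2s_m$, and \eqref{sample} applies.
\end{proof}

\section{Limit theorems and their application to step functions}\label{sec2}

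\subsection{A martingale along the towers}

Let $J_k$ be the interval with endpoints $0$ and $\theta_k$, closed on the left and open on the right. For $k\ge0$, the circle is the disjoint union of the classical tall and short towers of level $k$,
\[
\cT_k=\bigsqcup_{0\le j<q_k}R^jJ_{k-1},\qquad\cT_k'=\bigsqcup_{0\le j<q_{k-1}}R^jJ_k.
\]
By \eqref{cf}, $\mu(\cT_k)\ge\frac12$ and $\mu(\cT'_{k+1})\le1/a_{k+1}$. The intervals above are the \emph{floors}. The floors of level $k+1$ refine those of level $k$. A \emph{column} is an orbit segment going from the base of a tower to its top; at level 0 the columns are single points.

A short column of level $k+1$ is a tall column of level $k$. A tall column of level $k+1$ is a short column of level $k$ followed by $a_{k+1}$ tall ones. On an orbit, each short column is preceded by a tall column of the same level.

Let $E_k$ be the operator of averaging over the columns of level $k$. It is the conditional expectation with respect to the $\sigma$-algebra $\cF_k$ of Borel unions of these columns, and $(\cF_k)$ decreases. Let $v_k(f)$ be the largest variation of $f$ on a floor of level $k$. There are at most $2q_k$ floors, so
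\begin{equation}\label{Vv}
V(f)\le2q_k\big(v_k(f)+2\|f\|_\infty\big).
\end{equation}
On a tower of height $q$, both $|E_kf-\int f|$ and the variation of $E_kf$ on a floor are at most $V(f)/q$. This follows from the Denjoy--Koksma inequality and from the disjointness of the floors. Thus, for $k\ge1$,
\begin{equation}\label{mix}
\max\Big(\Big\|E_kf-\int f\Big\|_\infty,\ v_k(E_kf)\Big)\le\frac{V(f)}{q_{k-1}},\qquad\Big\|E_kf-\int f\Big\|_1\le\frac{2V(f)}{q_k}.
\end{equation}

Let $\psi\in\cC$ with $V(\psi)\le1$. Solve $F\circ R-F=\psi$ separately on each orbit, and put, for $j\le k$,
\[
S_{j,k}=E_jF-E_kF,\qquad D_k=S_{k,k+1},\qquad Q_k=\Pi_k\psi,\qquad Q_{-1}=0.
\]
The function $F$ need not be measurable. But on each floor of level $k$, $S_{j,k}$ is a fixed linear combination of translates of $\psi$, so it is BV and does not depend on the choice of $F$. The $D_k$ are reverse martingale differences: $D_k$ is $\cF_k$-measurable and $E_{k+1}D_k=0$.

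\begin{prop}\label{struct}
a) For $j\le k$ we have $v_k(S_{j,k})\le2$, $V(S_{j,k})\le Cq_k$ and
\[
E_k(S_{j,k}^2)\le4\|S_{j,k}\|_2^2+8.
\]

b) Everywhere on $\T$, $|D_k-Q_k1_{\cT_{k+1}}-Q_{k-1}1_{\cT'_k}|\le C$.

c) For every Borel set $\Lambda\subset\R$,
\[
\frac{\mathrm{Leb}(\Lambda\cap Q_k(\T))}{3a_{k+1}}\le\mu(Q_k\in\Lambda)\le3\mu\big(\cT_k\cap\cT_{k+1}\cap\{\mathrm{dist}(Q_k,\Lambda)\le1\}\big).
\]
\end{prop}

By b) and c), for $y\ge0$,
\begin{equation}\label{DQ}
\begin{gathered}
(|D_k|-2y-C)_+\le(|Q_k|-y)_++(|Q_{k-1}|-y)_+,\\
\int(|Q_k|-y-C)_+^2\le3\int(|D_k|-y)_+^2.
\end{gathered}
\end{equation}

We apply this construction to $\psi^u=\varphi(\cdot+u)-\varphi$, for which $Q_k=P_k(\cdot+u)-P_k$. \emph{When a time $n$ is given, we always take $u=n\alpha$.} Then we may choose $F=\varphi_n$, and $\varphi_n=\sum_{k\ge0}D_k$ uniformly by \eqref{mix}. By \eqref{Pi},
\begin{equation}\label{Dbound}
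|Q_k|\le1\ \text{ for }k>m(n),\qquad\sup_k\|D_k\|_\infty\le CA_{m(n)+1}.
\end{equation}
We also have
\begin{equation}\label{close}
\|D_k-Q_k\|_1\le C,\qquad\|D_k-Q_k\|_2\le C(1+\sigma_n)^{2/3}.
\end{equation}
Indeed, by b) it suffices to estimate $Q_k1_{\cT'_{k+1}}$. Its $L^1$ norm is at most 3. The range of $Q_k$ is an interval containing $0$, so c) gives $\|Q_k\|_\infty^3\le9a_{k+1}\|Q_k\|_2^2$. Hence its $L^2$ norm is at most $C\|Q_k\|_2^{2/3}$, and $\|Q_k\|_2\le C(1+\sigma_n)$ by \eqref{DQ}.

The next two propositions hold for every irrational $\alpha$. They are proved in Section \ref{sec3}, together with Proposition \ref{struct}.

\begin{prop}\label{indep}
If $\sigma_n\ge1$, then for every real $\lambda$,
\[
\Big|\Phi_n(\lambda/\sigma_n)-\prod_{k\ge0}\int e^{i\lambda D_k/\sigma_n}\Big|\le C(1+\lambda^4)\,\sigma_n^{-1/3}.
\]
\end{prop}

\begin{prop}\label{cumul}
Let $S=S_{j,k}$, and let $B\ge1$ bound $\|D_l\|_\infty$ for $j\le l<k$. On the complex disc $|z|\le c/B$, the function $\int e^{zS}$ has a holomorphic logarithm, vanishing at $0$ and bounded by $C(1+\|S\|_2^2/B^2)$. For real $t$ with $|t|\le c/B$,
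\begin{equation}\label{gauss}
\Big|\int e^{itS}\Big|\le Ce^{-t^2\|S\|_2^2/4}.
\end{equation}
The same holds for $S=\varphi_n$, with $B=CA_{m(n)+1}$.
\end{prop}

\subsection{A criterion for the CLT}

We say that the CLT holds along a set of integers if $d_n\to0$ along it. Piecewise polynomial functions are understood to have finitely many pieces; they include the step functions.

\begin{thm}\label{crit}
Let $\alpha$ be irrational and $\varphi\in\cC$. Let $n$ run through a sequence along which $\sigma_n\to\infty$, and put $X_{n,k}=(P_k(\cdot+n\alpha)-P_k)/\sigma_n$. The CLT holds along this sequence if and only if, for all $\lambda\in\R$ and $\eps>0$,
\begin{gather}
\lim_n\ \sup_k\Big|\int e^{i\lambda X_{n,k}}-e^{-\lambda^2\|X_{n,k}\|_2^2/2}\Big|=0,\label{G1}\\
\lim_{\delta\to0}\limsup_n\sum_{k:\ \|X_{n,k}\|_2\le\delta}\int(|X_{n,k}|-\eps)_+^2=0.\label{G2}
\end{gather}
In particular it holds if
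\begin{equation}\label{G}
\lim_n\sum_k\int(|X_{n,k}|-\eps)_+^2=0\quad\text{for all }\eps>0.
\end{equation}
When $\varphi$ is piecewise polynomial, \eqref{G} is also necessary.
\end{thm}

\begin{proof}
For independent centered variables whose variances add up to 1, the CLT is equivalent to the analogues of \eqref{G1} and \eqref{G2}. This is a form of Zolotarev's theorem \cite{Zo}; we recall the argument. Order the variables by decreasing variance. Passing to a subsequence, assume that for each $i\ge1$ the $i$-th law converges and the $i$-th variance tends to some $c_i^2$. If $I_n\to\infty$ slowly enough, the variables of rank greater than $I_n$ have uniformly small variances, with total tending to $c_0^2=1-\sum_{i\ge1}c_i^2$.

Variances can only drop in a limit in law. So, by Cram\'er's decomposition theorem, the whole sum tends to $\cN(0,1)$ exactly when the $i$-th law tends to $\cN(0,c_i^2)$ for each $i$ and the sum of the remaining variables tends to $\cN(0,c_0^2)$. The first property is \eqref{G1}. The second is \eqref{G2}, by the Lindeberg--Feller theorem. (Both classical theorems are in \cite[Ch.~XV]{Fe}.)

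By Proposition \ref{indep}, the CLT for $\varphi_n$ is therefore equivalent to \eqref{G1} and \eqref{G2} for the variables $D_k/\sigma_n$. These are uniformly $o(1)$-close in $L^2$ to $X_{n,k}=Q_k/\sigma_n$, by \eqref{close}. So \eqref{G1} is the same for the two families, and the second inequality in \eqref{DQ} transfers \eqref{G2} from the $D_k$ to the $Q_k$. For the opposite transfer, we use the first inequality in \eqref{DQ} when $\|D_{k-1}\|_2\le\delta\sigma_n$. There are at most $\delta^{-2}$ other indices $k$, and for them we use \eqref{close}.

Condition \eqref{G} is equivalent to \eqref{G2} together with $\sup_k\|X_{n,k}\|_2\to0$, and the latter implies \eqref{G1}. It remains to show that, for piecewise polynomial $\varphi$, \eqref{G1} forces $\sup_k\|X_{n,k}\|_2\to0$. Otherwise, some sequence of functions $y\mapsto X_{n,k}(y/q_k)$ on $[0,1)$, bounded in $L^2$, has a nondegenerate Gaussian limit law. These functions are piecewise polynomial, with bounded degree and a bounded number of pieces. We may assume that the lengths of the pieces converge. On the pieces with positive limiting length the functions are uniformly bounded. So the limit law has compact support, a contradiction.
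\end{proof}

\begin{thm}\label{dens}
Let $\alpha$ be irrational and $\varphi\in\cC$ be nonzero. Suppose that
\begin{equation}\label{Lin}
s_m\to\infty\quad\text{and}\quad\frac1{s_m^2}\sum_{k<m}\int(|P_k|-\eps s_m)_+^2\to0\ \text{ for all }\eps>0.
\end{equation}
Then, along a set of density $1$, $\sigma_n\sim s_{m(n)}$ and the CLT holds. Conversely, if $\varphi$ is piecewise polynomial and the CLT holds along a set of density $1$, then \eqref{Lin} holds.
\end{thm}

\begin{proof}
Condition \eqref{Lin} gives $\max_{k<m}\|P_k\|_2=o(s_m)$, so $s_{m+1}/s_m\to1$ by Lemma \ref{incr}. By Proposition \ref{typvar}, $\sigma_n\sim s_{m(n)}\sim s_{m(n)+1}$ along a set of density 1. Along this set, \eqref{G} follows from \eqref{Dbound} and the inequality $\int(|Q_k|-2y)_+^2\le4\int(|P_k|-y)_+^2$.

Conversely, let the CLT hold along a set $W$ of density 1. This set contains a sequence with $n\to\infty$ and $n\alpha\to\alpha$. If $\varphi$ were an $L^2$ coboundary, then $\varphi_n\to\varphi$ in $L^2$ along this sequence, and the bounded function $\varphi$ would be Gaussian. Hence $s_m\to\infty$. By Proposition \ref{typvar} and Theorem \ref{crit}, \eqref{G} holds along a set of density 1. Put
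\[
\Gamma_m(u,\eps)=\frac1{s_m^2}\sum_{k<m}\int\big(|P_k(x+u)-P_k(x)|-\eps s_m\big)_+^2dx.
\]
For large $m$ and $n\le q_m$ we have $\sigma_n\le2s_m$. So $\Gamma_m(n\alpha,\eps)$ is at most four times the sum in \eqref{G} taken at $\eps/2$. It is also at most 12, by \eqref{DQ}. Its average over $1\le n\le q_m$ therefore tends to 0.

Each of these points $n\alpha$ is within $1/q_m$ of $np_m/q_m$, and $P_k$ is $q_m$-Lipschitz for $k<m$. It follows that $\int\Gamma_m(u,2\eps)\,du\to0$. Since $P_k$ is centered, Jensen's inequality in $u$ gives \eqref{Lin}.
\end{proof}

\subsection{Local limit theorem and optimal rate}

\begin{hypo}\label{hyp}
$a_m/s_m\to0$ as $m\to\infty$.
\end{hypo}

This hypothesis implies $A_m=o(s_m)$, and hence \eqref{Lin}. The arithmetic of $\varphi$ is described by the group
\[
H=\{t\in\R:\ e^{it\varphi}=\zeta\,\chi\circ R/\chi\ \text{ a.e., for a constant }\zeta\text{ and a measurable }\chi,\ |\chi|=1\}.
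\]

\begin{prop}\label{high}
Assume Hypothesis \ref{hyp}. Then $H$ is discrete. There are an absolute $\eps_0>0$ and a constant $C_1=C_1(\alpha,\varphi)$ such that, for $n$ in a set of density $1$,
\begin{equation}\label{mid}
|\Phi_n(t)|\le C_1(1+\sigma_n|t|)^{-4}\qquad(|t|\le\eps_0).
\end{equation}
Moreover, for every $T>0$,
\begin{equation}\label{L1}
\sigma_n\int_{-T}^T\Big|\Phi_n(t)-\sum_{\tau\in H}\Phi_n(\tau)e^{-\sigma_n^2(t-\tau)^2/2}\Big|\,dt\to0\quad\text{in density}.
\end{equation}
\end{prop}

The proof is in Section \ref{sec4}. Define the span $h\ge0$ by $H=(2\pi/h)\Z$, with $h=0$ in the non-arithmetic case $H=\{0\}$. For a function $g$ on $\R$, let $g^h(y)=h\sum_{l\in\Z}g(y+lh)$ if $h>0$, and $g^0=\int_\R g$. Let $\gn$ be the standard normal density.

\begin{thm}\label{main}
Let $\varphi\in\cC$ and $\alpha$ satisfy Hypothesis \ref{hyp}, and let $\omega_n\to\infty$. There is a set of density $1$ along which $\sigma_n\sim s_{m(n)}$ and the following hold.

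1) For every continuous function $g$ with compact support,
\begin{equation}\label{llt}
\sup_{z\in\R}\Big|\sigma_n\int g(\varphi_n-z)\,d\mu-\gn\Big(\frac z{\sigma_n}\Big)\int g^h(\varphi_n-z)\,d\mu\Big|\to0.
\end{equation}

2) We have
\begin{equation}\label{err}
d_n\le\frac{h+o(1)}{2\sqrt{2\pi}\,\sigma_n}+\omega_n\frac{A_{m(n)+1}^2}{\sigma_n^2}.
\end{equation}
If $h>0$ and $\varphi$ takes its values in a coset of $h\Z$, then also $d_n\ge(h+o(1))/(2\sqrt{2\pi}\sigma_n)$.
\end{thm}

\begin{proof}
Write $\sigma=\sigma_n$, $\kappa_3=\int\varphi_n^3$ and $B=CA_{m(n)+1}$. By Proposition \ref{third}, Markov's inequality and Remark \ref{levels}, the set $\{n:|\kappa_3|>KB^2s_{m(n)}\}$ has upper density $O(1/K)$. So we can work along a set of density 1 on which $\sigma\sim s_{m(n)}$, $B=o(\sigma)$, $\kappa_3=o(\omega_nB^2\sigma)$, \eqref{mid} holds, and the convergence \eqref{L1} holds for all $T$.

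1) Suppose first that $g$ is continuous, that $g(y)=O(1/(1+y^2))$, and that $\tilde g(t)=\int_\R g(y)e^{-ity}dy$ has compact support. By Fourier inversion and \eqref{L1}, uniformly in $z$,
\begin{align*}
\sigma\int g(\varphi_n-z)&=\frac\sigma{2\pi}\int_\R\tilde g(t)e^{-itz}\Phi_n(t)\,dt\\
&=\gn(z/\sigma)\sum_{\tau\in H}\tilde g(\tau)e^{-i\tau z}\Phi_n(\tau)+o(1).
\end{align*}
The last sum is $\int g^h(\varphi_n-z)$, by Poisson summation.

This class of test functions contains a function $g_0\asymp1/(1+y^2)$, for instance the sum of $(\sin y/y)^2$ and its translate by $\pi/2$. Now let $g$ be continuous with compact support, and let $\eps>0$. Convolution with a Schwartz approximate identity whose Fourier transform has compact support gives $g_1$ in the class with $|g-g_1|\le\eps g_0$. Both terms in \eqref{llt} are positive functionals of $g$, bounded on $g_0$ uniformly in $n$ and $z$. So \eqref{llt} holds for $g$.

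2) Let $U$ be uniform on $[-h/2,h/2]$ and independent of $\varphi_n$. Its characteristic function $\rho$ is $1+O(h^2t^2)$ and vanishes on $H\setminus\{0\}$. Let $d_n'$ be the Kolmogorov distance from the law of $(\varphi_n+U)/\sigma$ to $\cN(0,1)$. Then $d_n\le d_n'+h/(2\sqrt{2\pi}\sigma)$. Esseen's inequality \cite[XVI.3]{Fe} gives
\[
d_n'\le\frac1\pi\int_{-T}^T\big|\Phi_n(t)\rho(t)-e^{-\sigma^2t^2/2}\big|\frac{dt}{|t|}+\frac C{T\sigma}.
\]
For $|t|\le c/B$, with $c\le\eps_0$ small, Proposition \ref{cumul} and Cauchy's estimates give $|\kappa_3|\le CB\sigma^2$ and
\[
\log\Phi_n(t)=-\tfrac12\sigma^2t^2-\tfrac i6\kappa_3t^3+O(B^2\sigma^2t^4).
\]
The last two terms together are at most $\sigma^2t^2/4$ in modulus. So this range contributes $O(|\kappa_3|/\sigma^3+(B^2+h^2)/\sigma^2)$. The range $c/B\le|t|\le\eps_0$ contributes $o(B^2/\sigma^2)$, by \eqref{mid}. The range $\eps_0\le|t|\le T$ contributes $o(1/\sigma)$, by \eqref{L1} and the vanishing of $\rho$. Since $T$ is arbitrary, \eqref{err} follows.

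In the lattice case, the distribution function of $\varphi_n$ is constant on an open interval of length $h$ in $[-h,h]$. On that interval the distribution function of $\cN(0,\sigma^2)$ increases by $(h+o(1))/(\sqrt{2\pi}\sigma)$. This gives the lower bound.
\end{proof}

\begin{rem}\label{bdd}
Let $\alpha$ be of bounded type. Hypothesis \ref{hyp} then says that $\varphi$ is not an $L^2$ coboundary. The proof of Theorem \ref{dens} shows that this is necessary, for any BV function, for a CLT along a set of density 1. Taking $\omega_n=s_{m(n)}^{1/2}$ makes the last term of \eqref{err} equal to $o(1/\sigma_n)$. In particular $d_n=o(1/\sigma_n)$ along a set of density 1 whenever $H=\{0\}$.
\end{rem}

\begin{cor}\label{rate}
Let $\varphi\in\cC$ and $\alpha$ satisfy \eqref{Ap} and \eqref{B} with $0\le p<\frac12$, and let $\omega_n\to\infty$. Along a set of density $1$, \eqref{llt} holds and
\[
d_n\le C(\alpha,\varphi)\,m(n)^{-1/2}+\omega_n\,m(n)^{-(1-2p)}.
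\]
For each such $p$ there is a pair $(\alpha,\varphi)$ satisfying \eqref{Ap} and \eqref{B} for which $d_n\ge c_p\,m(n)^{-\min(1/2,\,1-2p)}$ on a set of density $1$. For $p=\frac12$ there is a pair for which the CLT holds along no set of density $1$.
\end{cor}

\begin{proof}
By \eqref{B} and Lemma \ref{incr}, $\liminf s_m^2/m>0$. So Hypothesis \ref{hyp} holds, and we apply Theorem \ref{main} with $\sqrt{\omega_n}$ in place of $\omega_n$. The last two assertions are proved in the Appendix.
\end{proof}

\subsection{Application to step functions, examples}

If $t\in H$, then $\zeta^{-q_k}e^{it\varphi_{q_k}}=\chi(\cdot+\theta_k)/\chi$ tends to 1 in $L^2$. This often determines $H$.

\smallskip
{\it Example 1.} Let $\varphi(x)=\{x\}-\frac12$. The function $\varphi_{q_k}$ has slope $q_k$ on its intervals of continuity, whose lengths exceed $1/(2q_k)$. So $|\Phi_{q_k}(t)|\le\sup_{y\ge|t|/4}|\sin y|/y<1$ for $t\ne0$, and $H=\{0\}$. Here $\|P_k\|_2\asymp a_{k+1}$ and $s_m^2\asymp\sum_{k\le m}a_k^2$ for large $m$. For every irrational $\alpha$, the following are therefore equivalent:
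\begin{itemize}
\item $a_m^2=o(a_1^2+\dots+a_m^2)$;
\item the CLT holds along a set of density 1;
\item along a set of density 1, $\sigma_n\to\infty$ and, for each bounded interval $I$, $\sigma_n\,\mu(\varphi_n\in z+I)=|I|\,\gn(z/\sigma_n)+o(1)$ uniformly in $z$.
\end{itemize}

{\it Example 2.} Let $\varphi=1_{[0,\beta)}-\beta$. Then $P_k$ is a triangular wave, so it is uniformly distributed on an interval. The length of this interval is comparable to $a_{k+1}\|q_k\beta\|$. By Theorem \ref{dens}, the CLT holds along a set of density 1 if and only if
\[
s_m\to\infty\quad\text{and}\quad a_{m}\|q_{m-1}\beta\|=o(s_m).
\]
Guenais and Parreau \cite[Th\'eor\`eme 1]{GP} proved that, for $y\notin\Z$, one has $2\pi y\in H$ if and only if $\beta=\sum b_kq_k\alpha\bmod1$ with integers $b_k$ such that $\sum|b_k|/a_{k+1}<\infty$ and $\sum\|b_ky\|^2<\infty$.

Thus, if $\alpha$ is of bounded type and $\beta\notin\Z\alpha+\Z$, then $H=2\pi\Z$, and in particular $\varphi$ is not a coboundary. Along a set of density 1 we get $d_n\sim1/(2\sqrt{2\pi}\sigma_n)$ and, uniformly in $l\in\Z$,
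\[
\mu\big\{x:\ \Card\{0\le j<n:R^jx\in[0,\beta)\}=l\big\}=\frac1{\sigma_n}\Big(\gn\Big(\frac{l-n\beta}{\sigma_n}\Big)+o(1)\Big).
\]

On the other hand, take $a_k=2^k$ and $\beta=\sum_{k\ge1}b_k\theta_k\bmod1$, where $b_k$ is the largest power of 2 not exceeding $k$. Modulo 1, $q_k\beta=\sum_{l<k}b_lq_l\theta_k+\sum_{l\ge k}b_lq_k\theta_l$, and the term $l=k$ dominates for large $k$. So $a_{k+1}\|q_k\beta\|\asymp k$ and $s_m^2\ge cm^3$, and \eqref{Lin} holds. But $H$ contains the dense group $2\pi\Z[\frac12]$. Hence Hypothesis \ref{hyp} cannot be replaced by \eqref{Lin} in Proposition \ref{high}. We do not claim that it is necessary for every $\varphi$.

\smallskip
{\it Example 3.} Fix $\alpha$ and nonzero jumps $c_1,\dots,c_s$ with sum 0, and let $\varphi$ be the centered step function with these jumps at points $u_1,\dots,u_s$. For $\delta<\frac12$, the discontinuities of $\varphi_{q_k}$ are $\delta/q_k$-separated, except for a set of $(u_i)$ of measure $O(s^2\delta)$. By Fatou's lemma, for almost every $(u_i)$ there is a $\delta>0$ for which this separation holds infinitely often. Then
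\[
H=\{t:\ tc_i\in2\pi\Z\text{ for all }i\}.
\]
Condition \eqref{B} also holds for almost every $(u_i)$, by \cite[\S2.2]{CL}. So under \eqref{Ap} with $p<\frac12$, almost every such function satisfies the lattice local limit theorem if its jumps generate a discrete group, and the non-lattice one otherwise.

\section{Proof of Propositions \ref{struct}, \ref{indep} and \ref{cumul} (martingale estimates)}\label{sec3}

\begin{proof}[Proof of Proposition \ref{struct}]
b) Let $M_kf=q_k^{-1}\sum_{j<q_k}f\circ R^j$. Since $M_kF\circ R-M_kF=\psi_{q_k}/q_k$,
\begin{equation}\label{slow}
|M_kF\circ R^j-M_kF|\le|j|/q_k.
\end{equation}
Hence $E_kF$ is within 1 of $M_kF$ on $\cT_k$, and within 1 of $M_{k-1}F$ on $\cT_k'$. The circle is partitioned into $\cT_k\cap\cT_{k+1}$, $\cT'_k\subset\cT_{k+1}$ and $\cT'_{k+1}\subset\cT_k$. On each of these sets, b) follows from
\begin{equation}\label{MQ}
M_kF-M_{k+1}F=Q_k+O(1).
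\end{equation}

To prove \eqref{MQ}, let $0\le i\le a_{k+1}$. The arcs $x+jp_k/q_k+[i',i'+1]\theta_k$, for $0\le j<q_k$ and $0\le i'<i$, have disjoint interiors by \eqref{cf}. Each contains the corresponding point $x+(j+i'q_k)\alpha$. The sum of the means of $\psi$ over these arcs is $Q_k(x+i\theta_k)-Q_k(x)$. This sum therefore differs from $\psi_{iq_k}(x)$ by at most $V(\psi)$, which means that
\[
|(F-Q_k)\circ R^{iq_k}-(F-Q_k)|\le1.
\]
Apply $M_k$, and use \eqref{Pi} and \eqref{slow}. We find that $G=M_kF-Q_k$ satisfies $|G\circ R^j-G|\le5$ for $0\le j<q_{k+1}$. Thus
\[
G=M_{k+1}G+O(1)=M_kM_{k+1}F-M_{k+1}Q_k+O(1).
\]
Here $M_kM_{k+1}F=M_{k+1}F+O(1)$ by \eqref{slow}. Also $|M_{k+1}Q_k|\le2$ by the Denjoy--Koksma inequality, because $V(Q_k)\le2q_{k+1}$. This proves \eqref{MQ}.

a) Let $y$ be in the base of a tower of level $k$ and height $q$. For $i<q$,
\[
S_{0,k}(R^iy)=\frac1q\sum_{i'<q}\big(\psi_i(y)-\psi_{i'}(y)\big).
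\]
This is a combination of the $\psi(R^ly)$, $l<q$, with coefficients in $[-1,1]$. The floors are disjoint, so $v_k(S_{0,k})\le1$. Since $v_k\le v_j$, we get $v_k(S_{j,k})\le2$.

Consequently $(E_kS_{j,k}^2)^{1/2}$ oscillates by at most 2 on $\cT_k$. Its infimum there is at most $\sqrt2\|S_{j,k}\|_2$, so the bound on $E_kS_{j,k}^2$ holds on $\cT_k$. On $\cT'_k\subset\cT_{k-1}$ we have $E_kS_{j,k}^2=E_{k-1}S_{j,k-1}^2$ for $j<k$, so it holds there too.

The function $Q_k1_{\cT_{k+1}}$ has at most $2q_k$ jumps, each of size at most $3a_{k+1}$. The function $Q_{k-1}1_{\cT'_k}$ has at most $2q_{k-1}$ jumps, each of size at most $3a_k$. By b), the jumps of $D_k$ between floors of level $k+1$ add up to $O(q_{k+1})$. So $V(D_k)\le Cq_{k+1}$, and summation gives $V(S_{j,k})\le Cq_k$.

c) The first inequality follows from $|Q_k'|\le1/\eta_k$ by a change of variable on one period. For the second, note that $R^{q_{k-1}}\cT'_k$ and $R^{-q_k}\cT'_{k+1}$ are contained in $\cT_k\cap\cT_{k+1}$, by the description of the columns. These two translations change $Q_k$ by at most 1.
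\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
Let $t=\lambda/\sigma_n$ and $b=\sigma_n^{2/3}$. For $j\le k\le l$ the function $S_{k,l}$ is $\cF_k$-measurable. So \eqref{mix} and Proposition \ref{struct} a) give
\[
\Big|\int e^{itS_{j,l}}-\int e^{itS_{j,k}}\int e^{itS_{k,l}}\Big|\le C|t|.
\]
Any finite range of indices can be cut into $O(\sigma_n^2/b^2)$ intervals $[j,l)$, each of which is a single index or satisfies $\|S_{j,l}\|_2\le b$. The cuts produce a total error $O(|\lambda|\sigma_n^{-1/3})$.

Consider an interval with $\|S_{j,l}\|_2\le b$. Put $g(y)=e^{iy}-1-iy$ and $z_k=\int g(tD_k)$. Telescoping and the martingale property give
\[
\int e^{itS_{j,l}}-1-\sum_kz_k=\sum_k\int(e^{itS_{k+1,l}}-1)\,g(tD_k).
\]
This is at most $|t|^3\int S^*\sum_kY_k$ in modulus, where $S^*=\max_k|S_{k,l}|$ and $Y_k=E_{k+1}D_k^2$. Doob's inequality gives $\|S^*\|_2\le2b$. By Proposition \ref{struct} a),
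\[
\int\Big(\sum_kY_k\Big)^2\le2\sum_k\int Y_k\,E_{k+1}(S_{j,k+1}^2)\le Cb^4.
\]
Since $|1+z_k|\le1$, we also have $|\prod(1+z_k)-1-\sum z_k|\le(\sum|z_k|)^2\le t^4b^4$. So $\int e^{itS_{j,l}}$ differs from $\prod_k\int e^{itD_k}$ by $O(|t|^3b^3+t^4b^4)$. We sum over the intervals and let the range of indices increase to $[0,\infty)$.
\end{proof}

For $j\le k$ and an $\cF_j$-measurable BV function $f$, put
\[
\cL^z_{j,k}f=E_k(fe^{zS_{j,k}}).
\]
These operators satisfy $\cL^z_{k,l}\cL^z_{j,k}=\cL^z_{j,l}$.

\begin{proof}[Proof of Proposition \ref{cumul}]
Let $N_l(f)=\|f\|_\infty+v_l(f)$. By \eqref{cf}, \eqref{Vv} and \eqref{mix}, there is an absolute integer $\ell$ such that $N_{l'}(E_{l'}f)\le\frac14N_l(f)$ when $f$ is centered and $l'\ge l+\ell$. Cut $[j,k)$ into consecutive blocks $[l,l')$, closing a block as soon as $\|S_{l,l'}\|_2^2\ge\ell B^2$. There are at most $1+\|S\|_2^2/B^2$ blocks. Each has variance at most $(\ell+1)B^2$, and all but the last have length at least $\ell$.

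Fix a block. On a column of level $l'$ with its uniform probability, $(S_{i,l'})$ is a martingale as $i$ decreases from $l'$ to $l$. Its increments are at most $B$. At any time the conditional variance of its remaining part is at most $CB^2$, by Proposition \ref{struct} a). After any stopping time, the conditional probability of a further displacement of size $2\sqrt CB$ is thus at most $\frac14$, by the maximal inequality. Iterating, as in the John--Nirenberg inequality, we get $E_{l'}\exp(c|S_{l,l'}|/B)\le C$.

On a floor $J$ of level $l'$, the variation of $f\,(e^{zS_{l,l'}}-1)$ is at most
\[
v_l(f)\sup_J|e^{zS_{l,l'}}-1|+2|z|\,\|f\|_\infty\sup_Je^{|zS_{l,l'}|},
\]
and $S_{l,l'}$ oscillates by at most 2 on $J$. Averaging over the floors of a tower, we obtain for $|z|\le c/B$
\[
N_{l'}(\cL^z_{l,l'}f-E_{l'}f)\le C|z|B\,N_l(f)\le\tfrac1{20}N_l(f).
\]

Suppose that $\int f=1$ and $N_l(f-1)\le1$, and let $g=\cL^z_{l,l'}f$. Then $|\int g-1|\le\frac1{10}$. If the block has length at least $\ell$, then also $N_{l'}(g/\int g-1)\le(\frac14+\frac15)/\frac9{10}<1$. Starting from $f=1$, we see that $\int e^{zS}$ is a product of holomorphic factors, one per block, each within $\frac1{10}$ of 1. This proves the first assertion.

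By Cauchy's estimates on a smaller disc,
\[
\log\int e^{itS}=-\tfrac12t^2\|S\|_2^2+O\big(|t|^3(B^3+B\|S\|_2^2)\big).
\]
This gives \eqref{gauss} after reducing $c$. The statement for $\varphi_n$ follows from \eqref{Dbound} by letting $k\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{high} (frequencies of order one)}\label{sec4}

Fix $T\ge1$, and let $\eps_0>0$ be a small absolute constant, chosen below. We give the $\cF_k$-measurable BV functions the norm
\[
\|f\|_{(k)}=\max\big(\|f\|_\infty,\ v_k(f)/(4T)\big),
\]
and use the corresponding operator norms. Averaging variations over the floors of a tower gives, for $j<k$ and real $t$,
\begin{equation}\label{LY}
v_k(\cL^{it}_{j,k}f)\le\min\big(v_j(f),V(f)/q_{k-1}\big)+2|t|\,\|f\|_\infty.
\end{equation}
By \eqref{Vv} there is $\ell=\ell(T)$ such that $V(f)/q_{k-1}\le\eps_0$ whenever $\|f\|_{(j)}\le2$ and $k\ge j+\ell$. So, for $|t|\le T$, we always have $\|\cL^{it}_{j,k}\|\le\frac32$, and $\|\cL^{it}_{j,k}\|\le1$ if $k\ge j+\ell$.

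\subsection{Contraction at one of two nearby frequencies}

The following lemma is the main step. It holds for every $\alpha$ and every $\psi\in\cC$ with $V(\psi)\le1$.

\begin{lem}\label{two}
There is $K=K(T)$ with the following property. Let $|t|,|t'|\le T$ and $0<|t-t'|\le\eps_0$. If both $\|\cL^{it}_{j,k}\|$ and $\|\cL^{it'}_{j,k}\|$ exceed $1-\eps_0$, then
\[
\|S_{j,k}\|_2\le K\max\big(A_k,|t-t'|^{-1}\big).
\]
\end{lem}

\begin{proof}
Choose an absolute $\ell'$ such that $\|E_{l+\ell'}f-\int f\|_\infty\le\frac1{100}$ whenever $\|f\|_\infty\le1$ and $v_l(f)\le1$. Then choose $\gamma>0$ such that $3\gamma\ell'\le\frac1{100}$ and $3\gamma$ is less than the constant $c$ of Proposition \ref{cumul}. Finally take $\eps_0$ small compared with $\gamma^2$.

Put $\xi=t-t'$, $\delta=4\sqrt{\eps_0}$, $j_1=j+\ell$ and $k_1=k-\ell$. Since $\|D_l\|_\infty\le CA_k$ for $l<k$, we may assume that $j_1<k_1$, and it suffices to bound $\|S_{j_1,k_1}\|_2$.

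\smallskip
{\it Reduction to the frequency $\xi$.} Take $f$ with $\|f\|_{(j)}\le1$ and $\|\cL^{it}_{j,k}f\|_{(k)}>1-\eps_0$. By \eqref{LY} the variation part of this norm is at most $\frac34$, so the supremum exceeds $1-\eps_0$. For $f_1=\cL^{it}_{j,k_1}f$, \eqref{mix} gives
\[
|\cL^{it}_{j,k}f|\le E_k|f_1|\le\int|f_1|+\eps_0.
\]
Thus $\int|f_1|\ge1-2\eps_0$. It follows that $fe^{itS_{j,k_1}}$ is within $2\sqrt{\eps_0}$ in $L^2$ of the $\cF_{k_1}$-measurable function $f_1/|f_1|$ (taken to be 1 where $f_1=0$).

Do the same for $t'$, with a function $f'$, and let $g=f\overline{f'}$. Then $|g|\le1$, $\|g\|_{(j)}\le2$, and $ge^{i\xi S_{j,k_1}}$ is within $\delta$ in $L^2$ of an $\cF_{k_1}$-measurable function of modulus 1. Put $Z_l=\cL^{i\xi}_{j,l}g$, so that $E_l(ge^{i\xi S_{j,k_1}})=Z_le^{i\xi S_{l,k_1}}$. The $E_l$ are nested orthogonal projections. Hence, for $j\le l\le l'\le k_1$,
\begin{equation}\label{Z}
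\begin{gathered}
\big\|1-|Z_l|\big\|_2\le\delta,\qquad\|Z_le^{i\xi S_{l,l'}}-Z_{l'}\|_2\le\delta,\\
\sum_{j\le l<k_1}\|Z_le^{i\xi D_l}-Z_{l+1}\|_2^2\le\delta^2.
\end{gathered}
\end{equation}
For $j_1\le l\le k_1$, \eqref{LY} gives $v_l(Z_l)\le3\eps_0$. The function $Z_l$ is constant on columns and $\mu(\cT_l)\ge\frac12$. So there is a constant $z_l$ of modulus 1 with $|Z_l-z_l|\le2\delta$ on $\cT_l$.

\smallskip
{\it Large increments.} Let $o_l$ be the length of the range of $Q_l$. Call $l\in[j_1,k_1)$ \emph{large} if $|\xi|o_l\ge\gamma$. For such an $l$, the set
\[
\Lambda=\{y\in\R:\ |e^{i\xi y}-z_{l+1}/z_l|\ge\gamma/10\}
\]
covers at least half of this range. By Proposition \ref{struct} b) and c), there is a subset of $\cT_l\cap\cT_{l+1}$, of measure at least $o_l/(18a_{l+1})$, on which $D_l$ is within $C$ of $\Lambda$. On this subset
\[
|Z_le^{i\xi D_l}-Z_{l+1}|\ge\gamma/10-4\delta-C\eps_0\ge\gamma/20.
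\]
By \eqref{Z}, the sum of $o_l$ over the large indices is at most $CA_k$. In particular there are at most $CA_k|\xi|$ large indices.

Remove from $[j_1,k_1)$ the large indices, their successors, and $j_1$. By Proposition \ref{struct} b), the sum of $\|D_l\|_\infty$ over the removed indices is at most $CA_k$.

\smallskip
{\it Small increments.} The remaining indices satisfy $\|D_l\|_\infty\le3\gamma/|\xi|$, and they form at most $1+CA_k|\xi|$ intervals $[l_1,l_2)$. We claim that $\|S_{l_1,l_2}\|_2\le C/|\xi|$ for each of them. This is clear if $l_2-l_1\le\ell'$.

Otherwise let $l\in\{l_1+\ell',l_2\}$. By the choice of $\ell'$ and $\gamma$, the function $Z_l=E_l(Z_{l-\ell'}e^{i\xi S_{l-\ell',l}})$ is uniformly within $\frac1{50}$ of the constant $\int Z_{l-\ell'}$. The first two inequalities in \eqref{Z} then give $|\int e^{i\xi S_{l_1+\ell',l_2}}|\ge\frac12$. The claim follows from \eqref{gauss} with $B=3\gamma/|\xi|$.

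By orthogonality, $\|S_{j_1,k_1}\|_2^2\le CA_k^2+C(1+A_k|\xi|)/\xi^2$. This proves the lemma.
\end{proof}

\subsection{Counting the contracting blocks}

From now on $\psi=\psi^u$.

\begin{lem}\label{comp}
For $j<k$, $\big|\,\|S_{j,k}\|_2-\Omega_{j,k}(u)^{1/2}\big|\le CA_k$.
\end{lem}

\begin{proof}
Let $G_k(x)=\sum_{0<|r|<q_k}\hat\psi(r)e(rx)/(e(r\alpha)-1)$. Then $\|G_k-G_j\|_2^2=\Omega_{j,k}(u)$, so it suffices to show that $\|S_{0,k}-G_k\|_2\le Ca_k$ for $k\ge1$.

The function $\rho=\psi-(G_k\circ R-G_k)$ is the part of $\psi$ with frequencies $|r|\ge q_k$. We have $S_{0,k}=G_k-E_kG_k+X$, where $X$ has mean zero on each column and increments $\rho$ along it. On a column of height $q$ with base $y$,
\[
\sum_{i<q}X(R^iy)^2=\frac1q\sum_{i<i'<q}\rho_{i'-i}(R^iy)^2.
\]
Integrating over the two bases gives $\|X\|_2^2\le2\max_{d\le q_k}\|\rho_d\|_2^2\le C$, by \eqref{tail}. Finally, \eqref{mix} and \eqref{tail} give $\|E_kG_k\|_\infty\le\|G_k'\|_2/q_{k-1}\le Cq_k/q_{k-1}$.
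\end{proof}

In the rest of this section we assume Hypothesis \ref{hyp}, and constants may depend on $\alpha$, $\varphi$ and $T$.

\begin{lem}\label{env}
a) For almost every $u$, $\lim_k\|\cL^{i\xi}_{0,k}\|=0$ for all $0<|\xi|\le\eps_0$.

b) For $n$ in a set of density $1$, for all BV functions $f,f'$ and all $t,t'\in[-T,T]$ with $|t-t'|\le\eps_0$,
\begin{equation}\label{envel}
\Big|\int fe^{it\varphi_n}\Big|\,\Big|\int f'e^{it'\varphi_n}\Big|\le\frac{C\,\|f\|_{(0)}\|f'\|_{(0)}}{(1+\sigma_n|t-t'|)^{4}}.
\end{equation}
\end{lem}

\begin{proof}
Let $\beta=(1-\eps_0)^{-1/16}$, and let $k_i$ be the least $k$ with $s_k^2\ge\beta^i$. Since $s_{k+1}/s_k\to1$, we have $k_{i+1}-k_i\to\infty$ and
\[
b_i^2:=s_{k_{i+1}}^2-s_{k_i}^2\sim(\beta-1)\beta^i,\qquad A_{k_{i+1}}=o(b_i).
\]
For large $i$ put $\Xi_i=\Omega_{k_i,k_{i+1}}/b_i^2$. These functions take values in $[0,2]$. The $\Xi_i-1$ are orthogonal, and $\|\Xi_i-1\|_2^2\le CA_{k_{i+1}}^2/b_i^2\to0$.

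Call the block $[k_i,k_{i+1})$ \emph{good} for $u$ if $\Xi_i(u)\ge\frac14$. By Lemma \ref{comp} there is $i_0$ such that, for $i\ge i_0$, each block has length at least $\ell$ and each good block satisfies $\|S_{k_i,k_{i+1}}\|_2\ge b_i/4>KA_{k_{i+1}}$. By Lemma \ref{two}, a good block with $i\ge i_0$ and $b_i|t-t'|>4K$ satisfies
\begin{equation}\label{contr}
\|\cL^{it}_{k_i,k_{i+1}}\|\,\|\cL^{it'}_{k_i,k_{i+1}}\|\le1-\eps_0.
\end{equation}

a) A subsequence of $(\Xi_i)$ tends to 1 almost everywhere, so almost every $u$ has infinitely many good blocks. Apply \eqref{contr} with $t'=0$, noting that $\cL^0_{j,k}1=1$.

b) Given $N$, let $I$ be the largest index with $k_I\le m(N)$. Discard the $n\le N$ for which the mean of $\Xi_i(n\alpha)$ over $I-\nu\le i<I$ is less than $\frac34$, for some power of two $\nu\le I-i_0$. By \eqref{sample}, their proportion is at most
\[
C\sum_{\nu}\nu^{-2}\sum_{I-\nu\le i<I}\|\Xi_i-1\|_2^2.
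\]
This tends to 0 as $N\to\infty$, by dominated convergence.

Let $n$ be one of the other integers. When $\nu\le I-i_0$ is a power of two, at least $\nu/4$ of the last $\nu$ blocks are good. So at least $\nu/8$ of them are good for every integer $\nu\le I-i_0$. Take $\nu\in[0,I-i_0]$ maximal such that the last $\nu$ blocks satisfy $b_i|t-t'|>4K$. Then $\beta^\nu\ge c\beta^I|t-t'|^2$. As $\sigma_n^2\le C\beta^I$ by \eqref{var}, we get $\beta^\nu\ge c(1+\sigma_n|t-t'|)^2$. By \eqref{contr}, for all $k\ge k_I$,
\[
\|\cL^{it}_{0,k}\|\,\|\cL^{it'}_{0,k}\|\le C(1-\eps_0)^{\nu/8}=C\beta^{-2\nu}.
\]
Since $\int\cL^{it}_{0,k}f\to\int fe^{it\varphi_n}$ as $k\to\infty$, \eqref{envel} holds for all but $o(N)$ integers $n\le N$, with a constant independent of $N$.
\end{proof}

\subsection{Location of the resonances}

By Lemma \ref{env}, $|\Phi_n|$ has at most one narrow peak in each short interval. The position of the peak could still move with $n$. We rule this out by the ergodicity of the rotation acting on the parameter $u$.

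\begin{lem}\label{res}
The group $H$ is discrete. If $J$ is a compact interval disjoint from $H$, then $\sup_J|\Phi_n|\to0$ in density.
\end{lem}

\begin{proof}
Let $H_u$ be the group of those $t$ for which $e^{it\psi^u}=\chi\circ R/\chi$ a.e., with $\chi$ measurable of modulus 1. It contains $H$. Also $H_{u+\alpha}=H_u$, because $\psi^{u+\alpha}-\psi^u$ is a coboundary.

If $t\in H_u$, then $e^{itS_{0,k}}/\chi$ is constant on almost every column of level $k$. So $\|\cL^{it}_{0,k}f\|_\infty\ge|\int f\chi|$ for all $k$ and all BV functions $f$. By Lemma \ref{env} a), $H_u\cap[-\eps_0,\eps_0]=\{0\}$ for almost every $u$. Thus almost every $H_u$ is discrete, and so is $H$.

The unitary operator $U_{u,t}f=e^{it\psi^u}f\circ R$ has a nonzero invariant vector if and only if $t\in H_u$. By the mean ergodic theorem, the projection of $e_r(x)=e(rx)$ on its invariant vectors has norm
\[
\pi_r(u,t)=\inf_{L\ge1}\Big\|\frac1L\sum_{j<L}U_{u,t}^je_r\Big\|_2.
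\]
This function is upper semicontinuous in $(u,t)$. Hence $\{(u,t):t\in H_u\}=\bigcup_r\{\pi_r>0\}$ is $\sigma$-compact. Expanding the square and integrating in $u$ gives, for every $L$,
\[
\int\pi_r(u,t)^2du\le\frac1{L^2}\sum_{j,j'<L}|\Phi_{|j-j'|}(t)|^2.
\]
If $t\notin H$, the operator $f\mapsto e^{it\varphi}f\circ R$ has no eigenvalue, and the right side tends to 0 by Wiener's lemma. So each fixed $t\notin H$ lies outside $H_u$ for almost every $u$.

The set $Y(J)=\{u:H_u\cap J\ne\emptyset\}$ is $\sigma$-compact and $R$-invariant, so it has measure 0 or 1. If it had measure 1, bisection would give intervals $J_i\subset J$, shrinking to a point $t$, with $\mu(Y(J_i))=1$. As almost every $H_u$ is closed, we would have $t\in H_u$ for almost every $u$. This was just excluded, so $\mu(Y(J))=0$.

The invariant vectors of $U_{n\alpha,t}$ are the multiples of $e^{-it\varphi_n}$, so $|\Phi_n(t)|=\pi_0(n\alpha,t)$. For $\eps>0$, the set $\{u:\max_{t\in J}\pi_0(u,t)\ge\eps\}$ is a compact subset of the null set $Y(J)$. By equidistribution, the set of $n$ for which $n\alpha$ lies in it has density 0.
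\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
Inequality \eqref{mid} is \eqref{envel} with $T=1$, $t'=0$ and $f=f'=1$.

For \eqref{L1}, cover $[-T,T]$ by finitely many compact intervals $J$ of length at most $\eps_0$, each of which is disjoint from $H$ or centered at a point of $H$. We work along a set of density 1 on which $\sigma_n\to\infty$, the CLT holds (Theorem \ref{dens}), \eqref{envel} holds with $T+1$ in place of $T$, and $\sup_J|\Phi_n|\to0$ for the intervals of the first kind.

On an interval of the first kind, let $t_n$ maximise $|\Phi_n|$. By \eqref{envel}, $|\Phi_n(t)|\le C(1+\sigma_n|t-t_n|)^{-2}$ on $J$. Therefore
\[
\sigma_n\int_J|\Phi_n(t)|\,dt\le\int_\R\min\Big(\sup_J|\Phi_n|,\ \frac C{(1+|\lambda|)^2}\Big)d\lambda\to0.
\]

Now let $\tau\in H$. The functions $e^{i\tau\varphi_n}=\zeta^n\chi(\cdot+n\alpha)/\chi$ stay in a compact subset of the unit sphere of $L^2$. So each of them has a Fourier coefficient of modulus at least $c$ and of bounded index. Taking for $f'$ the corresponding character in \eqref{envel}, we get
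\[
|\Phi_n(\tau+\lambda/\sigma_n)|\le C(1+|\lambda|)^{-4}\qquad(|\lambda|\le\eps_0\sigma_n).
\]
The pointwise limit comes from Eagleson's argument \cite{Ea}. Since $\varphi_n\circ R-\varphi_n$ is bounded, every weak limit of $e^{i\lambda\varphi_n/\sigma_n}$ in $L^2$ is $R$-invariant, hence constant. By the CLT this constant is $e^{-\lambda^2/2}$. Weak convergence is uniform on compact sets, so
\[
\Phi_n(\tau+\lambda/\sigma_n)-\Phi_n(\tau)e^{-\lambda^2/2}\to0.
\]
Dominated convergence now handles the interval centered at $\tau$. The Gaussian terms in \eqref{L1} are negligible outside the intervals centered at their own $\tau$, and the proof is complete.
\end{proof}

\section{Appendix: the lower bounds in Corollary \ref{rate}}

Constants here may depend on $p$.

\smallskip
{\it The case $p\le\frac14$.} Take $a_k=1$ for all $k$ and $\varphi=1_{[0,1/2)}-\frac12$. Condition \eqref{B} holds, because of two consecutive denominators at least one is odd. By Example 2 and Lemma \ref{incr}, $d_n\ge c/\sigma_n\ge c\,m(n)^{-1/2}$ on a set of density 1.

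\smallskip
In the other cases we take $\varphi(x)=\{x\}-\frac12$, which satisfies \eqref{B} for every $\alpha$.

\smallskip
{\it The case $p=\frac12$.} As in the counter-example of \cite{CL}, we place the large partial quotients at the powers of two. Let $a_k=\lfloor\sqrt k\rfloor$ for these $k$, and $a_k=1$ otherwise. Then $\sum_{k\le m}a_k^2\le3m$, and the condition of Example 1 fails.

\smallskip
{\it The case $\frac14<p<\frac12$.} Let $a_k=\lfloor k^p\rfloor$ if $k=\lfloor i^{1/(1-2p)}\rfloor$ for some integer $i\ge1$, and $a_k=1$ otherwise. Then
\[
\sum_{k\le m}a_k^2\asymp m,\qquad\sum_{k\le m}a_k^3\asymp m^{1+p},\qquad\sum_{k\le m}a_k^4\asymp m^{1+2p}.
\]
Write $m=m(n)$. On a set of density 1 we have $\sigma_n^2\asymp m$. We shall show that the fourth cumulant $\kappa_4(\varphi_n)$ is large.

Write $\varphi_n=X_0+\dots+X_{m+1}$, with $X_k=D_k$ for $k\le m$ and $X_{m+1}=E_{m+1}\varphi_n$. Each $X_k$ is $\cF_k$-measurable and bounded by $B_k=C(a_k+a_{k+1})$, where $a_0=0$. Moreover $V(X_k)\le Cq_{k+1}$ for $k\le m$.

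Consider indices $k_1\le\dots\le k_4$, not all equal, and split them at their largest gap. Let $B=\max_iB_{k_i}$. By the $L^1$ bound in \eqref{mix}, the integral of a product of $d$ of the variables $X_{k_i}$ factorises across this gap, with error at most $C2^{-(k_4-k_1)/6}B^{d-1}$. The joint cumulant is a polynomial in these integrals, and it vanishes when they factorise exactly. So it is $O(2^{-(k_4-k_1)/6}B^3)$. The mixed cumulants therefore add up to $O(\sum_kB_k^3)=O(m^{1+p})$.

By \eqref{close}, $\kappa_4(D_k)=\kappa_4(Q_k)+O(B_k^3)$. Also $\kappa_4(X_{m+1})=O(m^{4p})$. Hence
\[
\kappa_4(\varphi_n)=\sum_{k\le m}\kappa_4(Q_k)+o(m^{1+2p}).
\]
Here $Q_k'(x)=\theta_k^{-1}(\{q_kx+nq_k\alpha\}-\{q_kx\})$, so $Q_k$ is a triangular wave. It is uniformly distributed on an interval of length $o_k\ge\frac12a_{k+1}\|nq_k\alpha\|$, and $\kappa_4(Q_k)=-o_k^4/120$.

The polynomial $\sum_{1\le k<m}a_{k+1}^4\cos2\pi q_ku$ has $L^2$ norm $O(m^{1/2+3p})=o(m^{1+2p})$. By \eqref{sample} and Remark \ref{levels}, on a set of density 1,
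\[
\sum_{1\le k<m}a_{k+1}^4(1-\cos2\pi nq_k\alpha)\ge c\,m^{1+2p}.
\]
The Cauchy--Schwarz inequality then gives $\sum_ko_k^4\ge cm^{1+2p}$. Thus $|\kappa_4(\varphi_n)|/\sigma_n^4\ge c\,m^{2p-1}$ on a set of density 1.

The law of $\varphi_n$ is symmetric, since $\varphi_n(-x-(n-1)\alpha)=-\varphi_n(x)$ almost everywhere. Its odd cumulants vanish, so Proposition \ref{cumul} gives, for $|\lambda|\le cm^{1/2-p}$,
\[
\Phi_n(\lambda/\sigma_n)=e^{-\lambda^2/2}\Big(1+\frac{\kappa_4(\varphi_n)}{24\sigma_n^4}\lambda^4\Big)+O\big(m^{4p-2}(\lambda^6+\lambda^8)\big).
\]
Integrate against $\gn(\lambda)\,d\lambda$; the other values of $\lambda$ contribute a negligible amount. With $g(y)=e^{-y^2/2}$ and an absolute constant $c_2>0$, we obtain
\[
\int g(\varphi_n/\sigma_n)\,d\mu-\int_\R g\,\gn=c_2\frac{\kappa_4(\varphi_n)}{\sigma_n^4}+O(m^{4p-2}).
\]
The left side is at most $2d_n$ in modulus, because $g$ has total variation 2. Hence $d_n\ge c\,m(n)^{2p-1}$ on a set of density 1. \qed

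\end{document}
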